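# ON THE NUMBER OF ROOTS OF THE LIKELIHOOD EQUATIONS IN CAUCHY REGRESSION

Claude

*Autonomous unpublished manuscript*

We find the limit law of the number of roots of the likelihood equations in Cauchy regression, and show that this number grows like a random power of the sample size.

**1. Introduction.** Let $(x_i,y_i)$, $1\le i\le n$, be independent and identically distributed (i.i.d.) observations from the linear model $y=x\cdot\theta_0+\varepsilon$, where $x=(1,z)\in\mathbb R^p$. When the errors have heavy tails, a standard estimator of $\theta_0$ maximizes the Student likelihood

$$\prod_{i=1}^n \frac1s\Big(1+\frac{(y_i-x_i\cdot\theta)^2}{s^2}\Big)^{-(\nu+1)/2};\tag{1}$$

see Lange, Little and Taylor (1989). The Cauchy likelihood is the case $\nu=1$. Suppose first that the scale is fixed, and choose units so that $s=1$. With $\beta=\theta-\theta_0$ and $r_i=\varepsilon_i-x_i\cdot\beta$, the likelihood equations are, for every $\nu$,

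$$G(\beta):=\sum_{i=1}^n\psi(r_i)x_i=0,\qquad \psi(r)=\frac r{1+r^2}.\tag{2}$$

Let $N_n$ be the number of roots of (2), and $M_n$ the number of local maxima of (1).

The Cauchy location model ($p=1$) is the classical example of a likelihood equation with several roots [Barnett (1966), Small, Wang and Yang (2000)]. Perlman (1983) showed that all roots but one leave every compact set. Reeds (1985) traced the false maxima to outlying observations and proved that $M_n-1$ is asymptotically Poisson with mean $1/\pi$. If the scale is estimated as well, the likelihood is unimodal [Copas (1975)].

Less is known for $p\ge2$. In finite samples, estimating the scale no longer guarantees unimodality [Gabrielsen (1982)]. For nonconvex regression losses, Mei, Bai and Montanari (2018) proved uniqueness of the stationary point in a fixed ball. Montanari and Saeed (2026) bounded the exponential growth rate of the number of local optima in bounded sets, when $p$ is proportional to $n$ and the errors have finite variance. Results on bounded sets cannot detect the roots that Reeds counted. To our knowledge, even the order of magnitude of $N_n$ has remained unknown for a straight line fit.

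Here we obtain the joint limit law of $N_n$ and $M_n$ for every $p\ge2$. Unlike in the location model, these numbers are not stochastically bounded. Let $J_n$ be the least $j$ such that the $j$ largest of $|\varepsilon_1|,\dots,|\varepsilon_n|$ have a sum greater than $2n$, with $J_n=\infty$ if there is no such $j$. Asymptotically, the root is unique if $J_n>p$, the number of roots is stochastically bounded if $J_n=p$, and the number of local maxima is of exact order $n^{p-J_n}$ if $J_n<p$.

The argument runs as follows. The scalar product of (2) with $\beta$ gives

$$\sum_{i=1}^n\psi(r_i)\varepsilon_i=\sum_{i=1}^n\frac{r_i^2}{1+r_i^2}.\tag{3}$$

At a distant root the right side is close to $n$, and at most $p$ terms matter on the left (Lemma 3.2). Since $|\psi|\le1/2$, the fitted hyperplane must pass near at least $J_n$ extreme observations. This confines $\beta$ to a neighborhood of finitely many affine spaces of dimension $p-J_n$, at distance of order $n$ from the origin. There $G$ is locally approximated by a stationary field driven by a Poisson process (Lemma 3.4), whose zeros have positive intensity (Lemma 3.5). The count follows from a law of large numbers (Proposition 3.1). A bound of Kac–Rice type controls the roots that the approximation misses (Lemma 3.3).

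Theorem 2.1 contains the limit law. Theorem 2.2 characterizes the error distributions for which the root is asymptotically unique. Theorem 2.3 shows that the false roots disappear in large samples when the scale is estimated.

We write $\xrightarrow{d}$ for convergence in distribution and "w.h.p." for "with probability tending to one."

**2. Limit law of the number of roots.** Let $p=d+1\ge2$ be fixed. The following two conditions are always assumed.

(A) The vector $z\in\mathbb R^d$ has a bounded density $g$, and $|x|\le B$ for a constant $B$.

(B) The error $\varepsilon$ is independent of $x$. Its density $f$ is bounded, even and nonincreasing on $[0,\infty)$.

For the limit law we also require tails of Cauchy type:

$$t^2f(t)\to\kappa\in(0,\infty),\qquad t\to\infty.\tag{4}$$

For the standard Cauchy distribution $\kappa=1/\pi$.

Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit Poisson process on $(0,\infty)$. Put $e_i=\pm2\kappa/\Gamma_i$, with independent fair signs, and let $\xi_1,\xi_2,\dots$ be independent copies of $x$, independent of the $e_i$. The pairs $(e_i,\xi_i)$ are the limits of the pairs $(\varepsilon_i/n,x_i)$ with the largest absolute errors. Define

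$$J=\min\{j:|e_1|+\dots+|e_j|>2\}=\min\{j:\Gamma_1^{-1}+\dots+\Gamma_j^{-1}>1/\kappa\}.$$

For $b=(b_0,b')\in\mathbb R\times\mathbb R^d$ with $b'\ne0$, let $\mu_b$ be the finite measure on $\{x=(1,z):x\cdot b=0\}$ with density $g(z)/|b'|$ with respect to $(d-1)$-dimensional Hausdorff measure. Let $v(b)$ be the principal value of $E[x/(x\cdot b)]$, which exists for almost every $b$. With $\Pi_b$ a Poisson process of intensity $dr\,\mu_b(dx)$, put

$$Z_b(h)=-v(b)+\lim_{R\to\infty}\sum_{(r,x)\in\Pi_b,\ |r|\le R}\psi(r-x\cdot h)\,x,\qquad h\in\mathbb R^p.$$

This is a stationary $C^1$ field (see Lemma 3.4). For a set $S$ of at most $p$ positive integers, let

$$A_S=\{b:\xi_i\cdot b=e_i,\ i\in S\},\qquad D_S=\{h:\xi_i\cdot h=0,\ i\in S\},$$

and for $b\in A_S$ define

$$Y_{S,b}(h)=Z_b(h)-\sum_{i\in S}\psi(\xi_i\cdot h)\xi_i .$$

Call a zero of $Y_{S,b}$ *simple* if the derivative there is nonsingular, and *stable* if the derivative is negative definite. Given the $(e_i,\xi_i)$, define $\Lambda$ as follows.

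- If $J>p$, put $\Lambda=0$.
- If $J=p$, each $A_S$ with $|S|=p$ is a point $b_S$. Let $\Lambda$ be the total number of simple zeros of the fields $Y_{S,b_S}$, with the $Z_{b_S}$ taken independent.
- If $J<p$ and $|S|=J$, the law of $Y_{S,b}$ is invariant under translations by $D_S$. Let $\lambda(S,b)$ be the expected number of its simple zeros whose orthogonal projection on $D_S$ lies in a given unit cube. With $db$ denoting Lebesgue measure on $A_S$, put
$$\Lambda=\sum_{|S|=J}\int_{A_S}\lambda(S,b)\,db.$$

Define $\Lambda^+$ in the same way from the stable zeros.

THEOREM 2.1. *Assume* (4). *Then*

$$\Big(J_n\wedge(p+1),\ \frac{N_n-1}{n^{(p-J_n)_+}},\ \frac{M_n-1}{n^{(p-J_n)_+}}\Big)\xrightarrow{d}\big(J\wedge(p+1),\ \Lambda,\ \Lambda^+\big).$$

*Almost surely $\Lambda^+\le\Lambda<\infty$, and $\Lambda^+>0$ on $\{J<p\}$.*

COROLLARY 2.1. *Assume* (4). *Then both $\log N_n/\log n$ and $\log M_n/\log n$ converge in distribution to $(p-J)_+$, whose law does not depend on the design. Moreover, $P(N_n=1)$ has a limit between $P(J>p)$ and $P(J\ge p)$.*

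REMARK 2.1. Direct integration gives

$$P(J>1)=e^{-\kappa},\qquad P(J>2)=\kappa^2e^{-\kappa}\int_1^\infty(u-u^{-1})e^{-\kappa u}\,du.$$

For a straight line with standard Cauchy errors, the likelihood therefore has of the order of $n$ local maxima with limiting probability $1-e^{-1/\pi}\approx0.273$. The root is unique with limiting probability between $0.63$ and $0.73$. Since $\sum\Gamma_i^{-1}=\infty$, the limiting probability of uniqueness tends to zero as $p\to\infty$.

REMARK 2.2. For $p=1$ the same construction has $\mu_b=0$ and $v(b)=1/b$. The field attached to $e_i$ is $-1/e_i-\psi(h)$. It has two zeros, one of them stable, if $|e_i|>2$, and none if $|e_i|<2$. Thus $\Lambda^+$ is Poisson with mean $\kappa$, in agreement with Reeds (1985). For $p\ge2$ two new effects appear. Several outliers can support a root that none of them supports alone. Also, the fitted hyperplane can cut through the bulk of the data, and the observations near the cut make $G$ oscillate. These observations are the points of $\Pi_b$.

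The next two results do not assume (4).

THEOREM 2.2. *The following are equivalent:*

(i) $P(N_n=1)\to1$;

(ii) $P(M_n=1)\to1$;

(iii) $tP(|\varepsilon|>t)\to0$ *as* $t\to\infty$.

THEOREM 2.3. *Fix $\nu>0$. Almost surely, for all large $n$, the function* (1) *has exactly one stationary point $(\theta,s)$ in $\mathbb R^p\times(0,\infty)$.*

REMARK 2.3. For $p=1$, Okamura (2025) conjectured that Reeds' Poisson limit extends to the densities $f(t)\propto(1+t^2)^{-m}$ for all $m>1/2$. In fact $m=1$ is the only case with a nondegenerate Poisson limit. If $m>1$ then $N_n=1$ w.h.p., and if $m<1$ then $N_n\to\infty$ in probability. A proof is given at the end of the paper.

**3. Proofs.** Constants $c,C>0$ may change from line to line and do not depend on $n$ or $\beta$. Put

$$w(r)=\frac1{1+r^2},\qquad H(\beta)=-DG(\beta)=\sum_i\psi'(r_i)x_ix_i^T.$$

We use that $|\psi(r)|\le\min(1/2,\,1/|r|,\,w(r)^{1/2})$ and $|\psi'|+|\psi''|\le Cw$, and that $\psi$ takes each value at most twice. For a set $T$ of $p$ indices, $X_T$ is the matrix with rows $x_i$, $i\in T$.

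Call $\beta=(\beta_0,\beta')\neq0$ *steep* if $|\beta'|\ge|\beta|/(4B)$, and *flat* otherwise. If $\beta$ is steep, $x\cdot\beta$ has a density bounded by $C/|\beta|$. If $\beta$ is flat, then $|x\cdot\beta|\ge|\beta|/2$ for all $x=(1,z)$ with $|x|\le B$. In both cases

$$P(|x\cdot\beta|\le t)\le Ct/|\beta|.\tag{5}$$

We need two facts about a Vapnik–Chervonenkis (VC) class of sets. Empirical frequencies converge almost surely, uniformly over the class. Also, w.h.p. every set $F$ in the class contains at most $2nP(F)+C\log n$ observations [see Boucheron, Bousquet and Lugosi (2005), Theorem 5.1]. Since $w$ is a mixture of indicators of intervals, the first fact gives

$$\sup_{\beta,\ s>0}\Big|\frac1n\sum_iw(r_i/s)-Ew\big((\varepsilon-x\cdot\beta)/s\big)\Big|\to0\quad\text{a.s.}\tag{6}$$

LEMMA 3.1. (i) *If $n>p$, then almost surely $H$ is nonsingular at every root.*

(ii) *There are $R_n\to\infty$, $R_n=o(n)$, such that w.h.p. exactly one root satisfies $|\beta|\le R_n$, and this root is a local maximum.*

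PROOF. (i) Almost surely there is no $\beta$ with all $r_i\in\{0,\pm1\}$. The map $(r_i,z_i)\mapsto\psi(r_i)x_i$ has Jacobian $\psi'(r_i)\psi(r_i)^d$. So $G$, as a function of $\beta$ and the data, is a submersion on the open set where some $r_i\notin\{0,\pm1\}$. By the parametric form of Sard's theorem, $0$ is a regular value of $\beta\mapsto G(\beta)$ for almost all data.

(ii) For $a>0$,

$$E\psi(\varepsilon-a)=\int_0^\infty\psi(r)\{f(r+a)-f(r-a)\}\,dr<0,$$

and the left side is odd in $a$. Hence $\beta\cdot EG(\beta)<0$ for $\beta\ne0$, while $EG(0)=0$. As $f$ is a mixture of uniform densities on intervals $(-t,t)$, and $\int_{-t}^t\psi'=2\psi(t)>0$, the matrix $EH(0)$ is positive definite. On compact sets, $G/n$ and $H/n$ converge uniformly to their means. The inverse function theorem gives the assertion for each fixed radius, and a diagonal argument gives $R_n$. $\square$

By (i) the roots form a discrete real algebraic set, so $N_n<\infty$. The local maxima are the roots at which $H$ is positive definite. We call a root *distant* if $|\beta|>R_n$.

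LEMMA 3.2. *Assume $f\le Cw$, and let $\delta>0$. The following hold w.h.p.*

(i) *For every $\beta$, at most $p$ indices satisfy both $|\varepsilon_i|>n/\log^2n$ and $|r_i|\le\sqrt n$.*

(ii) *At every distant root there is a set $S$ with $|S|\le p$ and $\sum_{i\in S}\psi(r_i)\varepsilon_i>(1-\delta)n$.*

(iii) *Every root satisfies $|\beta|<n^A$, where $A$ depends only on $p$.*

PROOF. (i) Given $p+1$ indices, choose a unit vector $(c_i)$, depending only on their covariates, with $\sum c_ix_i=0$. If all their residuals are at most $\sqrt n$ in absolute value, then $|\sum c_i\varepsilon_i|\le C\sqrt n$. Given the other variables, this confines the error with the largest $|c_i|$ to an interval of length $C\sqrt n$. The expected number of offending sets is therefore at most

$$Cn^{p+1}\Big(\frac{\log^2n}n\Big)^p\sqrt n\,\frac{\log^4n}{n^2}\to0.$$

(ii) By (5) and (6), $n^{-1}\sum w(r_i)\to0$ uniformly in $|\beta|>R_n$. So the right side of (3) is $n-o(n)$. For fixed $t_0>1$, the terms on the left with $|\varepsilon_i|\le t_0$ contribute at most $t_0\sum w(r_i)^{1/2}=o(n)$.

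The sets $\{t<|\varepsilon|\le2t,\ |\varepsilon-x\cdot\beta|\le u\}$ form a VC class, and each has probability at most $C\min(u,t)/t^2$. Since $|\psi(r)|\le\int_1^\infty1\{|r|\le u\}u^{-2}du$, w.h.p.

$$\sum_{t<|\varepsilon_i|\le2t}|\psi(r_i)\varepsilon_i|\le Cn\frac{1+\log t}t+Ct\log n$$

for all $\beta$ and all $t\ge1$. Summing over $t=2^kt_0\le n/\log^2n$ gives at most $Cn(1+\log t_0)/t_0+Cn/\log n$.

Let $S$ consist of the indices described in (i). The remaining indices with $|\varepsilon_i|>n/\log^2n$ contribute at most $n^{-1/2}\sum|\varepsilon_i|=O_P(\sqrt n\log n)$. Now take $t_0$ large.

(iii) A root is the weighted least squares estimate with weights $w(r_i)$. By Cramer's rule and the Cauchy–Binet formula it is a convex combination of the vectors $X_T^{-1}(\varepsilon_i)_{i\in T}$, a representation due to Jacobi. The number $|\det X_T|$ is a product of $d$ distances, each from one $z_i$ to the affine hull of the preceding ones. Hence $P(|\det X_T|<t^d)\le Ct$. Take $t=n^{-p-1}$, and note that $\max|\varepsilon_i|\le n^2$ w.h.p. $\square$

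Fix $K>2$. Say that $i$ is *pinned* at $\beta$ if

$$1/K<|\varepsilon_i|/n<K\quad\text{and}\quad|\psi(r_i)|>1/K.$$

Then $|r_i|<K$ and, for large $n$, $n/(2K)<|x_i\cdot\beta|<2Kn$. A *$j$-pair* $(S,\beta)$ consists of a root with $|\beta|<n^A$ and a set $S$ of $j$ indices pinned at it. The next proof follows the Kac–Rice method [see Azaïs and Wschebor (2009)]; we derive the inequality that we need.

LEMMA 3.3. *Assume $f\le Cw$. Let $1\le j\le p$, $\rho>4K$ and $0<\eta<1$. For large $n$,*

$$E\#\{j\text{-pairs}:|\beta|>\rho n\}\le Cn^{p-j}(\rho^{-1}+n^{-1}\log n),\tag{7}$$

$$E\#\{j\text{-pairs}:|\beta|<\rho n\}\le C_\rho n^{p-j},\tag{8}$$

$$E\#\{j\text{-pairs}:|\beta|<\rho n,\ |\det H|<\eta^2\}\le C_\rho n^{p-j}(\eta+n^{-1}).\tag{9}$$

*Here $C$ does not depend on $\rho$, and $C_\rho$ does not depend on $\eta$.*

PROOF. Let $r=\varepsilon-x\cdot\beta$ with $|\beta|\ge1$. If $\beta$ is steep, the density of $r$ given $\varepsilon$ is at most $C/|\beta|$. Since $(x\cdot\beta)^2\le2r^2+2\min(\varepsilon^2,B^2|\beta|^2)$ and $E\min(\varepsilon^2,B^2|\beta|^2)\le C|\beta|$, we get

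$$Ew(r)\le C/|\beta|,\qquad E[w(r)(x\cdot\beta)^2]\le C.\tag{10}$$

If $\beta$ is flat, the density of $r$ is bounded, and $w*f\le Cw$ gives

$$Ew(r)\le C/|\beta|^2.\tag{11}$$

Let $u_\delta$ be the uniform density on $[-\delta,\delta]^p$. Over a small neighborhood of a nonsingular root, $\int|\det H|\,u_\delta(G)\,d\beta=1$ for small $\delta$. All conditions imposed in (7)–(9) are open. By Lemma 3.1(i) and Fatou's lemma, the expected number of roots satisfying them with $S=\{1,\dots,j\}$ is at most

$$\liminf_{\delta\to0}\int E\big[1\{\text{conditions}\}\,|\det H|\,u_\delta(G)\big]\,d\beta.$$

For fixed $\beta$, use $(r_i,z_i)$ as coordinates for observation $i\le j$. Where $i$ is pinned, their density $f(r_i+x_i\cdot\beta)g(z_i)$ is at most $Cn^{-2}$, and they lie in

$$\mathcal P=\{(r,z):|\psi(r)|>1/K,\ |x|\le B,\ |x\cdot\beta|<2Kn\}.$$

There are at most $n^j$ choices of $S$. Substituting $\beta=nb$, we see that each expectation in the lemma is at most $Cn^{p-j}\liminf_\delta\int I(b)\,db$. The integral is over the relevant part of $\{c\le|b|\le n^A\}$, and

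$$I(b)=\int_{\mathcal P^j}E\big[|\det H|\,u_\delta(G)\big]\prod_{i\le j}dr_i\,dz_i.$$

In the case of (9) the indicator of $|\det H|<\eta^2$ is retained in $I(b)$. The expectation is over the observations $i>j$, which we call *free*. We bound $I(b)$ uniformly in $\delta$, starting from the Cauchy–Binet inequality

$$|\det H|\le\sum_{|T|=p}(\det X_T)^2\prod_{i\in T}|\psi'(r_i)|.\tag{12}$$

The factor $u_\delta(G)$ is removed by the following *integration in $(z_i,r_k)$*, where $i\le j$. The first coordinate of $G$ is $\sum\psi(r_l)$, and the others have the form $\psi(r_i)z_i$ plus terms not involving $z_i$. Integration in $z_i$ therefore replaces the last $d$ factors of $u_\delta(G)$ by at most $K^d$. Next integrate the first factor, multiplied by $|\psi'(r_k)|$, in $r_k$. This gives at most $2$ if $k\le j$, and at most twice the supremum of the density of $r_k$ if $k$ is free. Each time we use this, the other factors are first bounded by quantities that do not involve the variables being integrated.

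CASE $|b|>\rho$. Since $\rho>4K$, the set $\mathcal P$ is empty unless $\beta$ is steep, and then it has measure at most $C/|b|$. The smallest singular value of $X_T$ is at most $|X_T\beta|/|\beta|$, so

$$(\det X_T)^2\le C\sum_{l\in T}(x_l\cdot\beta)^2/|\beta|^2.$$

Consider the resulting terms $(T,l)$ of (12).

If $T$ contains some $k\le j$, integrate in $(z_k,r_k)$. The other $j-1$ pinned indices each give a factor $C/|b|$. By (10), so does each free member of $T$, after summation over its possible values. There are at least $p-j$ free members. The index $l$ gives an extra factor $C/|b|^2$ if it is pinned, and $C/(n|b|)$ if it is free.

If all members of $T$ are free, integrate in $(z_1,r_k)$ with $k\in T\setminus\{l\}$. The same factors appear, now with $p$ free members. Altogether

$$I(b)\le C\big(|b|^{-p-1}+n^{-1}|b|^{-p}\big),$$

and integration over $\rho<|b|\le n^A$ proves (7).

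CASE $c\le|b|<\rho$. Bound $(\det X_T)^2$ by a constant, and note that $nEw(r)\le C$. Let $F\subset(-K,K)$ have Lebesgue measure $|F|$. We claim that the part of $I(b)$ with $r_1\in F$ is at most $C(|F|+1/n)$. There are four possibilities.

1. If $T$ contains some $k\in\{2,\dots,j\}$, integration in $(z_1,r_k)$ gives $C|F|$.
2. Otherwise $T$ has a free member $k$. If $\beta$ is steep, integration in $(z_1,r_k)$ again gives $C|F|$, because the density of $r_k$ is at most $C/n$.
3. If $\beta$ is flat and $T$ has a second free member, integrate in the same way. Summation over $k$ costs a factor $Cn$, and the second free member gives $C/n$ by (11). The result is $C|F|$.
4. If $\beta$ is flat and $T=\{1,k\}$, integration in $(z_1,r_1)$ gives $C/n$ by (11).

This proves the claim, and $F=(-K,K)$ gives (8).

For (9), take $F=\{|r|<K:|\psi'(r)|<\eta\}$, for which $|F|\le C\eta$. If $r_1\notin F$ and $|\det H|<\eta^2$, then $|\det H|\le\eta|\psi'(r_1)|$. Integration in $(z_1,r_1)$ bounds this part of $I(b)$ by $C\eta$. $\square$

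We turn to the local approximation of $G$. Let $b'\ne0$. For continuous $\varphi$, the measure $E[\varphi(x);\,x\cdot b\in dt]$ has the bounded, compactly supported density

$$q_\varphi(t)=\int\varphi\,d\mu_{(b_0-t,b')}.$$

Let $q$ be this density for the vector function $\varphi(x)=x$, and put $\tilde q(t)=\mathrm{p.v.}\int q(u)(t-u)^{-1}du$. Then $\tilde q\in L^2$ and $\tilde q(0)=-v(b)$.

Call $b$ *regular* if $0$ is a Lebesgue point of $\tilde q$ and of every $q_\varphi$. It suffices to check a countable uniformly dense family of $\varphi$, and changing $b_0$ translates all these functions. Hence almost every $b$ is regular.

We recall a standard property of Lebesgue points. If $0$ is a Lebesgue point of $\phi\in L^2$, and $k\ge0$ is bounded, integrable, even and nonincreasing on $[0,\infty)$, then

$$\int|\phi(t/n)-\phi(0)|\,k(t)\,dt\to0\tag{13}$$

[Stein and Weiss (1971), Chapter I, proof of Theorem 1.25]. The class of such kernels $k$ is closed under convolution.

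LEMMA 3.4. *For regular $b$, the field $Z_b$ is well defined, stationary and $C^1$. Let $m$ be fixed, and form $G$ from $n-m$ i.i.d. observations whose errors are independent of the covariates and have a density $f_n\le2f$. For finitely many pairwise nonproportional regular $b$, the fields $h\mapsto G(nb+h)$ converge jointly in distribution to independent fields $Z_b$, in the topology of $C^1$ convergence on compact sets.*

PROOF. The sums $\sum_{|r|\le R}\psi(r)x$ over $\Pi_b$ form an $L^2$-bounded martingale in $R$. For $h$ in a compact set, $\psi(r-x\cdot h)-\psi(r)$ and its derivative are bounded by $Cw(r)$, and $\sum w(r)<\infty$ a.s. So the series for $Z_b$ converges in $C^1$ on compact sets. The map $(r,x)\mapsto(r-x\cdot h_0,x)$ preserves the intensity. The resulting change of truncation affects the partial sum by $O(1/R)$ in mean. Thus $Z_b$ is stationary.

Now put $r=\varepsilon-nx\cdot b$. If $a$ is bounded and vanishes outside $[-R,R]$, then (13), with $k=f*1_{[-R,R]}$, gives

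$$nE[a(r)\varphi(x)]=E\int a(u)\,q_\varphi\big((\varepsilon-u)/n\big)\,du\to\int a(u)\,du\int\varphi\,d\mu_b.\tag{14}$$

Hence the points $(r_i,x_i)$ with $|r_i|\le R$ converge in distribution to those of $\Pi_b$.

If an observation has $|r|\le R$ for both $b$ and $\bar b$, then $|x\cdot(b-\bar b)|\le2R/n$. For nonproportional vectors, $\mu_b\{x\cdot(b-\bar b)=0\}=0$. By (14) such an overlap has probability $o(1/n)$, so the limiting Poisson processes are independent.

The conjugate Poisson integral of $q$ is the Poisson integral of its Hilbert transform. With $V$ an independent standard Cauchy variable, this identity and (13), with $k=f*w$, give

$$nE[\psi(r)x]=E\int\frac{\varepsilon/n-t}{(\varepsilon/n-t)^2+n^{-2}}\,q(t)\,dt=E\tilde q\big((\varepsilon+V)/n\big)\to-v(b).$$

By (14), the part of this mean coming from $|r|\le R$ tends to zero. The density of $r$ is at most $C_b/n$. So $\sum_{|r_i|>R}\psi(r_i)x_i$ has mean tending to $-v(b)$ and variance at most $C_b/R$.

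Finally, replacing $r_i$ by $r_i-x_i\cdot h$ changes this last sum by at most $C\sum_{|r_i|>R}w(r_i)$ in the $C^1$ norm on a compact set. That bound has mean at most $C_b/R$. Let $n\to\infty$ and then $R\to\infty$. $\square$

Since $b\cdot v(b)=1$, and $x\cdot b=0$ on the support of $\mu_b$, we have for $b\in A_S$

$$b\cdot Y_{S,b}(h)=-1-\sum_{i\in S}e_i\psi(\xi_i\cdot h).\tag{15}$$

LEMMA 3.5. *Let $1\le|S|<p$, let the $\xi_i$, $i\in S$, be linearly independent, and let $\sum_S|e_i|>2$. For all $b$ in a subset of $A_S$ of positive measure, $Y_{S,b}$ has a stable zero with positive probability, provided almost every $b\in A_S$ is regular.*

By Fubini's theorem, the proviso holds for almost all $(e_i)_{i\in S}$.

PROOF. We first show that $\mu_b\ne0$ on a subset of $A_S$ of positive measure. For regular $b$, the total mass of $\mu_b$ is $\lim_{t\downarrow0}P(|x\cdot b|<t)/(2t)$. By (5) these ratios are uniformly bounded on $A_S$. Dominated convergence and Fatou's lemma give

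$$\int_{A_S\cap\{|b|<\rho\}}\mu_b(\mathbb R^p)\,db\ge E\liminf_{t\downarrow0}\frac{\operatorname{vol}\{b\in A_S:|b|<\rho,\ |x\cdot b|<t\}}{2t}.$$

Almost surely $x$ is not in the span of the $\xi_i$, so $b\mapsto x\cdot b$ is a nonconstant affine function on $A_S$. The right side is therefore positive for large $\rho$.

Fix a regular $b\in A_S$ with $\mu_b\ne0$. By the definition of $\mu_b$, its support contains a basis $a_1,\dots,a_d$ of $b^\perp$. Choose $r\in(0,1)$ with $\psi(r)\sum_S|e_i|=1$, and $h_0$ with $\xi_i\cdot h_0=-r\operatorname{sign}e_i$ for $i\in S$. For any realization of $Y=Y_{S,b}$, (15) gives

$$Y(h_0)=\sum_{l=1}^dc_la_l\ \text{ for some }c_l,\qquad b^TDY(h_0)b=-\psi'(r)\sum_Se_i^2<0.$$

For large $k$ choose $t_l$ with $k\psi(t_l)=-c_l$ and $\psi'(t_l)\ge1/2$. Add to $\Pi_b$ $k$ copies of each point $(t_l+a_l\cdot h_0,\,a_l)$. The new field vanishes at $h_0$, and its derivative there is at most

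$$DY(h_0)-\frac k2\sum_la_la_l^T.$$

This matrix is negative definite for large $k$, because $\sum a_la_l^T$ has kernel $\mathbb Rb$. By the implicit function theorem a stable zero persists when the added points are moved slightly. So for almost every realization there are an integer $N$ and a set of $N$-tuples, of positive intensity measure, whose addition produces a stable zero.

On the other hand, the multivariate Mecke equation [Last and Penrose (2017), Theorem 4.4] implies that an almost sure property of a Poisson process remains almost sure after the addition of almost any $N$-tuple. Hence the absence of stable zeros is not an almost sure property. $\square$

Now assume (4). Fix $j\le p$ and $L>1$, and put $K=6pL^2$. Let $\omega_n$ be the configuration of pairs $(\varepsilon_i/n,x_i)$ with $|\varepsilon_i|>n/K$, and $\omega$ that of the pairs $(e_i,\xi_i)$ with $|e_i|>1/K$. By (4), the Poisson limit of the binomial law and Scheffé's lemma, the law of $\omega_n$ converges to that of $\omega$ in total variation.

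Let $S$ be a set of $j$ points of $\omega_n$, and define $A_S$ and $D_S$ from these points as in Section 2. Let $P_S$ be the orthogonal projection on $D_S$. Fix a continuous, compactly supported, radial probability density $\tau$ in dimension $p-j$. If $j=p$, put $\tau=1$ and read $db$ as the unit mass at $b_S$. With $\chi(t)=\min(1,(t-1)_+)$, define

$$\zeta_n(S,b)=\sum_{h:\,G(nb+h)=0}\tau(P_Sh)\,\chi\Big(\frac{2|\det H(nb+h)|}{\eta^2}\Big)\prod_{i\in S}\chi\big(K|\psi(x_i\cdot h)|\big),$$

$$W_n=\sum_S\int_{A_S\cap\{|b|\le\rho\}}\zeta_n(S,b)\,db.$$

Define $\zeta(S,b)$ in the same way from $\omega$ and $Y_{S,b}$. Define $W$ like $W_n$, using $\zeta(S,b)$ if $j=p$ and $E[\zeta(S,b)\mid\omega]$ if $j<p$. Let $W_n^+$ and $W^+$ be the versions that count only stable zeros.

PROPOSITION 3.1. *For almost every configuration $\omega$, the conditional law of $(W_n,W_n^+)$ given $\omega_n=\omega$ converges weakly to the conditional law of $(W,W^+)$ given $\omega$.*

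PROOF. Given $\omega_n$, the other errors are i.i.d. with a density $f_n\le2f$, for large $n$. For almost every $\omega$ and almost every $b\in A_S$, the vector $b$ is regular, and $\xi_l\cdot b\ne e_l$ for all points $l$ of $\omega$ outside $S$. The contribution of those points to $G(nb+h)$ then tends to zero. By Lemma 3.4, $G(nb+\cdot)\xrightarrow dY_{S,b}$.

The weight of a zero in $\zeta_n$ is a continuous function of $h$ and of the derivative of the field. It vanishes for $h$ outside a compact set and when $|\det H|\le\eta^2/2$. By the inverse function theorem, $\zeta_n$ is therefore a continuous functional of the field in the $C^1$ topology. The same holds for the stable version, since definiteness is locally constant on nonsingular symmetric matrices. Hence $\zeta_n(S,b)\xrightarrow d\zeta(S,b)$, jointly with the stable version, and the limits at nonproportional points are independent.

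CASE $j=p$. Almost surely the points $b_S$ are pairwise nonproportional. Indeed, if $i\in S\setminus S'$ and $e_i$ varies, then $b_{S'}$ stays fixed while $b_S$ moves along a line that misses the origin. The assertion follows.

CASE $j<p$. Put $U=1+\sum_iw(\varepsilon_i-nx_i\cdot b)$. By (10) and (11), $U$ is a sum of independent variables in $[0,1]$ whose total conditional mean is bounded, uniformly in $n$ and $b\in A_S$. So all its moments are uniformly bounded.

For $h$ in a compact set, $H(nb+h)$ and its derivative are bounded by $CU$. At a zero with $|\det H|\ge\eta^2/2$, the smallest singular value of $H$ is thus at least $c\eta^2U^{1-p}$. By Taylor's formula no other zero lies within distance $c\eta^2U^{-p}$. Consequently $\zeta_n(S,b)\le C_{\eta,\omega}U^{p^2}$, and all moments of $\zeta_n$ are uniformly bounded.

Distinct points of $A_S$ are nonproportional. It follows that, conditionally on $\omega$ and for almost all $b,\bar b\in A_S$,

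$$E\zeta_n(S,b)\to E\zeta(S,b),\qquad\operatorname{cov}\big(\zeta_n(S,b),\zeta_n(S,\bar b)\big)\to0.$$

By dominated convergence, $W_n\to W$ in conditional mean square. The same argument applies to $W_n^+$. $\square$

PROOF OF THEOREM 2.1. The $p$ largest values of $|\varepsilon_i|/n$ converge jointly to $|e_1|,\dots,|e_p|$, whose partial sums have continuous distributions. Thus $J_n\wedge(p+1)\xrightarrow dJ\wedge(p+1)$. By Lemma 3.2(ii), a distant root can exist, w.h.p., only if these $p$ values sum to more than $2(1-\delta)$. Letting $\delta\downarrow0$ gives $P(J_n>p,\ N_n>1)\to0$.

For $j\le p$ consider the event

$$\mathcal E=\Big\{|e_1|<L,\quad\sum_{i<j}|e_i|<2-1/L,\quad\sum_{i\le j}|e_i|>2\Big\}.$$

It increases to $\{J=j\}$, up to a null set, as $L\to\infty$. It forces $|e_j|>1/L$, so it is determined by $\omega$. Let $\mathcal E_n$ be the same event for $\omega_n$. It suffices to prove the convergence on these events for each fixed $L$.

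Apply Lemma 3.2(ii) with $\delta=1/(6L)$. On $\mathcal E_n$, any $j-1$ of the numbers $\psi(r_i)\varepsilon_i/n$ have absolute values summing to less than $1-1/(2L)$. So at every distant root at least $j$ of these numbers exceed $1/(3pL)$. The corresponding indices are pinned and satisfy $|\psi(r_i)|>2/K$.

If $j=p$, w.h.p. no root has more than $j$ pinned indices, by Lemma 3.2(i). If $j<p$, the roots with more than $j$ pinned indices give rise to $O_P(n^{p-j-1})$ $j$-pairs, by (7) and (8) with $j+1$ in place of $j$.

For any $\beta$,

$$\int_{A_S}\tau\big(P_S(\beta-nb)\big)\,db=n^{j-p}.$$

The vectors $h$ with positive weight in $\zeta_n$ are $O_P(1)$ uniformly, because $\omega_n$ converges in total variation. So, on $\mathcal E_n$ and w.h.p., $n^{p-j}W_n$ is a sum of weights in $[0,1]$ over the $j$-pairs. A distant root receives total weight one if it has exactly $j$ pinned indices, $|\beta|\le\rho n/2$ and $|\det H|\ge\eta^2$. By Lemma 3.1, (7) and (9), for every $t>0$,

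$$\lim_{\rho\to\infty}\limsup_{\eta\downarrow0}\limsup_{n\to\infty}P\big(\mathcal E_n,\ |n^{j-p}(N_n-1)-W_n|>t\big)=0.\tag{16}$$

The same holds for $M_n$ and $W_n^+$.

Now consider the limit. On $\mathcal E$, (15) shows that at any zero of $Y_{S,b}$ with $|S|=j$, every term $-e_i\psi(\xi_i\cdot h)$, $i\in S$, exceeds $1/(2L)$. So only sets $S$ of points of $\omega$ contribute to $\Lambda$, and all factors $\chi(K|\psi(\xi_i\cdot h)|)$ equal one. By stationarity and monotone convergence, $W\uparrow\Lambda$ and $W^+\uparrow\Lambda^+$ on $\mathcal E$ as $\eta\downarrow0$ and $\rho\uparrow\infty$.

Proposition 3.1 and the convergence of $\omega_n$ in total variation give

$$1_{\mathcal E_n}(1,W_n,W_n^+)\xrightarrow d1_{\mathcal E}(1,W,W^+).$$

Together with (16), this proves the convergence in the theorem.

By (7) and (8), the expectation of $n^{j-p}\#\{j\text{-pairs}\}$ is bounded. Hence $n^{j-p}(N_n-1)1_{\mathcal E_n}$ is tight, and $\Lambda<\infty$ a.s. If $J<p$, apply Lemma 3.5 to $S=\{1,\dots,J\}$. A stationary point process that is nonempty with positive probability has positive intensity, so $\Lambda^+>0$. $\square$

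PROOF OF COROLLARY 2.1. On $\{J_n<p\}$, Theorem 2.1 shows that $N_n/n^{p-J_n}$ and $M_n/n^{p-J_n}$ are stochastically bounded away from $0$ and $\infty$. On $\{J_n\ge p\}$, the positive integers $N_n$ and $M_n$ converge in distribution without normalization. This gives the first assertion and $P(N_n=1)\to P(\Lambda=0)$. Finally, $\{J>p\}\subset\{\Lambda=0\}\subset\{J\ge p\}$ up to null sets. $\square$

PROOF OF THEOREM 2.2. By monotonicity of $f$, (iii) is equivalent to $t^2f(t)\to0$. Under (iii) we have $f\le Cw$ and $\max|\varepsilon_i|=o_P(n)$. Lemma 3.2(ii) then excludes distant roots, and (i) follows from Lemma 3.1. That lemma also shows that (i) implies (ii).

Suppose that (iii) fails. There is $c>0$ with $f(4n)\ge c/n^2$ for infinitely many $n$, and we consider only those $n$. Write $f$ as a mixture of the uniform density on $(3n,4n)$, with weight $c/n$, and a density $f_n\le2f$. With probability tending to $ce^{-c}$, exactly one error comes from the uniform component.

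Condition on this event and on the corresponding pair $(\varepsilon_i/n,x_i)=(e,\xi)$, whose law does not depend on $n$. Let $S$ consist of this pair. For almost all $(e,\xi)$, Lemma 3.5 provides a regular $b\in A_S$ for which $Y_{S,b}$ has a stable zero with positive probability. Note that $|b|\ge3/B$.

Having a stable zero is an open property of the field. By Lemma 3.4, the conditional probability of a local maximum with $|\beta|>n/B$ has a positive lower limit. By Fatou's lemma, so has the unconditional probability. Lemma 3.1(ii) supplies a second local maximum, so (ii) fails. $\square$

PROOF OF THEOREM 2.3. Put $\alpha=\nu/(\nu+1)$. The likelihood equations are

$$\frac1n\sum_i\psi(r_i/s)x_i=0,\qquad\frac1n\sum_iw(r_i/s)=\alpha.\tag{17}$$

We first show that, almost surely, all solutions eventually lie in a fixed compact subset of $\mathbb R^p\times(0,\infty)$. Write $r=\varepsilon-x\cdot\beta$. By (6), eventually every solution satisfies $Ew(r/s)\ge\alpha/2$. Since $Ew(r/s)\le\pi s\sup f$, we get $s\ge s_1$ for a constant $s_1>0$.

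Choose $t$ with $w(t)+P(|\varepsilon|>ts_1)\le\alpha/4$. By (5),

$$\alpha/2\le Ew(r/s)\le\alpha/4+P(|x\cdot\beta|\le2ts)\le\alpha/4+Cs/|\beta|,$$

so $|\beta|\le Cs$. As in (3), the equations (17) imply

$$\frac1n\sum_i\psi(r_i/s)\,\varepsilon_i/s=1-\alpha.$$

Because $\varepsilon_i/s=r_i/s+x_i\cdot\beta/s$, each summand is at most $\min(C,|\varepsilon_i|/s)$. The mean of this bound tends to zero as $s\to\infty$. By the strong law and monotonicity in $s$, eventually $s\le s_2$ for a constant $s_2$.

By the proof of Lemma 3.1(ii), the expected first equation in (17) forces $\beta=0$. The expected second equation then has a unique solution $s_0$, since $Ew(\varepsilon/s)$ increases strictly from $0$ to $1$. At $(0,s_0)$ the derivative of the expected system is block diagonal, by symmetry. Its blocks are $-s_0^{-1}E\psi'(\varepsilon/s_0)\,Exx^T$ and $\partial_sEw(\varepsilon/s)|_{s=s_0}>0$, so it is nonsingular.

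The left sides of (17) converge almost surely to their means in $C^1$ on compact sets. The inverse function theorem completes the proof. $\square$

PROOF OF REMARK 2.3. Lemma 3.1 and Lemma 3.2(i), (ii) hold with the same proofs for $p=1$, where every $\beta\ne0$ is flat. This settles the case $m>1$, as in the proof of Theorem 2.2.

Let $1/2<m<1$. Splitting the expectation at $|\varepsilon|=a/2$ gives

$$E|n\psi(\varepsilon-a)+n/a|\le Cn^{1-2m}\log n\to0,$$

uniformly for $2n\le a\le5n$. Condition on $\varepsilon_i\in(3n,4n)$. Then

$$G(\varepsilon_i-1)=\tfrac12-n/\varepsilon_i+o_P(1),\qquad G(\varepsilon_i)=-n/\varepsilon_i+o_P(1).$$

So w.h.p. there is a root in $(\varepsilon_i-1,\varepsilon_i)$. Also, w.h.p. no other error lies within distance one of $\varepsilon_i$, since $nf(2n)\to0$.

The number of errors in $(3n,4n)$ is binomial, with mean of order $n^{2-2m}\to\infty$. By Markov's inequality, all but a vanishing fraction of them have both properties, and these give distinct roots. $\square$
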